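\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumerate}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\newtheorem{ex}[The]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tsig}{\widetilde\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A magnetic Cartan--Hadamard theorem]{A magnetic Cartan--Hadamard theorem and Ma\~n\'e's critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J51, 53C20, 53C22, 53C24}
\keywords{Magnetic flow, magnetic curvature, conjugate points, Ma\~n\'e's critical value, Hopf rigidity.}

\begin{document}

\begin{abstract}
We prove the Cartan--Hadamard theorem for magnetic flows in every dimension. If the magnetic sectional curvature of a complete manifold is nonpositive at some speed, then the magnetic exponential maps at that speed are covering maps. No bound on the field is required. We obtain the same conclusion for energy levels of Tonelli Hamiltonians with bounded asymptote. As applications, none of these levels lies below Ma\~n\'e's critical value, and a magnetic flow with bounded asymptote on a torus is the geodesic flow of a flat metric.
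\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

The theorem of Cartan and Hadamard says that the exponential maps of a complete manifold of nonpositive curvature are covering maps. Its proof has two parts. The curvature condition excludes conjugate points, so the exponential map is a local diffeomorphism. The Gauss lemma and the Hopf--Rinow theorem then show that it is a covering.

This paper concerns the corresponding question for a charged particle. Let $(M,g)$ be a Riemannian manifold, let $\sigma$ be a closed $2$-form, and define the Lorentz force $\Omega$ by $\sigma(u,v)=\la u,\Omega v\ra$. A \emph{magnetic geodesic} is a solution of
\begin{equation}\label{eq:magnetic}
	\frac{D\dot\gamma}{dt}=\Omega\dot\gamma .
\end{equation}
Its speed is constant. Since speed $s$ for $\sigma$ corresponds to speed $1$ for $\sigma/s$, we always take the speed to be $1$. The \emph{magnetic sectional curvature}, introduced by Assenza \cite{Assenza}, is defined on orthonormal pairs $(v,w)$ by
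\begin{equation}\label{eq:sec}
	\sec^\Omega(v,w)=K(v,w)-\la(\nabla_w\Omega)v,w\ra+\tfrac34\la\Omega v,w\ra^2+\tfrac14|\Omega w|^2,
\end{equation}
where $K$ is the sectional curvature of $g$.

Assenza, Marshall Reber and Terek \cite{AMT} proved that $\sec^\Omega\leqslant0$ excludes conjugate points. The second part of the classical proof has no magnetic counterpart. The Gauss lemma fails, and so does the Hopf--Rinow theorem: in a constant field on the Euclidean plane, all orbits are circles of one radius. Rankin, Terek and Weed \cite{RTW} recently pointed out that a magnetic Cartan--Hadamard theorem is missing for this reason.

Several cases are known. Adachi treated uniform fields on surfaces and K\"ahler magnetic fields under an upper curvature bound \cite{Adachi97,Adachi12}; for surfaces see also Hasselblatt and Wang \cite{HW}. On closed manifolds, Contreras, Iturriaga, G.~Paternain and M.~Paternain \cite{CIPP2} proved that an energy level without conjugate points joins any two points of the universal cover by a unique orbit, \emph{provided} that it lies strictly above Ma\~n\'e's critical value. Anosov levels lie there \cite{CIPP1,BP}, but the horocycle flow, which has $\sec^\Omega=0$, does not. To our knowledge, in higher dimension it was not even known that nonpositive magnetic curvature is impossible below the critical value.

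\subsection{Assumptions on the energy level}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\geqslant2$, and all data are smooth. We write $\tM$ for the universal cover and $\tsig$ for the lift of $\sigma$. Other lifted objects keep their names.

Equip $T^*M$ with the form $\omega=d\lambda+\pi^*\sigma$, where $\lambda=p\,dx$ and $\pi$ is the projection. For a Hamiltonian $H$, define the vector field $X$ by $\iota_X\omega=-dH$, and let $\Sigma=\{H=k\}$. We work in one of two settings.
\begin{itemize}
	\item[(H1)] $H(x,p)=\frac12|p|^2$ and $k=\frac12$. The orbits are then the solutions of \eqref{eq:magnetic} with unit speed.
	\item[(H1')] $M$ is closed, $H$ is superlinear in $p$ with $H_{pp}>0$, and $k>\max_x\min_pH(x,p)$.
\end{itemize}

In both settings $(x,p)\mapsto H_p/|H_p|$ is a diffeomorphism from $\Sigma$ onto the unit tangent bundle $SM$. We denote its inverse by $v\mapsto p(v)$. By an \emph{orbit} we mean the projection to $M$ of a flow line in $\Sigma$, parametrized by arclength. The orbit $\gamma_v$ with initial velocity $v\in SM$ is defined for all times, and it solves an equation
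\[
	\frac{D\dot\gamma}{dt}=\kappa(\dot\gamma),\qquad \kappa(v)\perp v .
\]
Put $b=\sup_{SM}|\kappa|$, which is finite if $M$ is closed. The \emph{exponential map} at $x$ is
\[
	\exp_x(tv)=\gamma_v(t),\qquad v\in S_xM,\ t\geqslant0 .
\]

A \emph{reduced Jacobi field} $J$ is the component orthogonal to $\dot\gamma$ of the variation field of a family of orbits. It is \emph{radial} if all orbits of the family start at the same point. The linearized flow acts on the symplectic bundle $Q=T\Sigma/\R X$, and each of its solutions determines a reduced Jacobi field. The tangent spaces to the fibres of $\Sigma$ form a Lagrangian subbundle $V\subset Q$.

Our main hypothesis, in the setting (H1), is
\begin{itemize}
	\item[(C)] $\sec^\Omega\leqslant0$.
\end{itemize}
In either setting, we also consider two hypotheses that do not involve curvature.
\begin{itemize}
	\item[(J)] $b<\infty$, and there is a continuous $\Lambda:[0,\infty)\to[0,\infty)$ with $\int_0^\infty\frac{dt}{1+\Lambda(t)}=\infty$ such that every radial field satisfies
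	\[
		\int_0^T|J(t)|\,dt\leqslant\Lambda(T)\,|J(T)|\qquad\text{for all }T>0 .
	\]
	\item[(B)] $M$ is closed, and along each orbit there is an invariant family of Lagrangian subspaces of $Q$, transverse to $V$. For a constant $C$ independent of the orbit, the reduced Jacobi fields of these families satisfy $|J(s)|\leqslant C|J(t)|$, either always for $s\leqslant t$ or always for $s\geqslant t$.
\end{itemize}

\begin{Rem}
On a level without conjugate points, the two Green bundles are invariant, Lagrangian and transverse to $V$ \cite{CI,AMT}. For these bundles, (B) is the \emph{bounded asymptote} condition of Eschenburg \cite{Esch}. If there are no focal points, that is, if the norms of radial fields increase, and if $b<\infty$, then (J) holds with $\Lambda(T)=T$.
\end{Rem}

\subsection{The Cartan--Hadamard theorem}

\begin{The}\label{thm:CH}
Assume {\rm (H1)} and {\rm (C)}. Then $\exp_x:T_xM\to M$ is a covering map for every $x\in M$. Moreover, the following hold in $\tM$.
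\begin{enumerate}[\rm (a)]
	\item For any two points $x\neq y$ there is exactly one magnetic geodesic of unit speed from $x$ to $y$.
	\item This geodesic lies in every metric ball that contains $x$ and $y$.
	\item If $0<b<\infty$, its length is at most $\frac2b\sinh\big(\frac b2\,d(x,y)\big)$.
\end{enumerate}
\end{The}

The bound in (c) is attained by the horocycles of the plane of curvature $-b^2$.

\begin{The}\label{thm:Tonelli}
Assume {\rm (H1)} or {\rm (H1')}, together with {\rm (J)} or {\rm (B)}. Then $\exp_x:T_xM\to M$ is a covering map for every $x\in M$.
\end{The}

\subsection{Convex spheres and path lifting}

The difficulty in both theorems is that an orbit may grow arbitrarily long while its endpoints stay in a compact set. We exclude this in two ways.
\begin{enumerate}[(1)]
	\item Under (C) we study the \emph{Riemannian} distance function $r$ from a point of $\tM$. When an orbit with velocity $v$ touches a level set of $r$, the second derivative of $r$ along the orbit is
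	\[
		\psi=\operatorname{Hess}r(v,v)+\la\nabla r,\Omega v\ra .
	\]
	We follow the minimum of $\psi$ along a radial geodesic. At a minimizing $v$, the quadratic term of the Riccati equation cancels the last two terms of \eqref{eq:sec} exactly, up to a multiple of $\psi$. Hence $\psi$ stays positive, and $\exp_x$ is proper.
	\item Under (J) we move the endpoint of an orbit. The length $T$ changes at a rate of at most $(1+b^2\Lambda(T)^2)^{1/2}$, so it cannot blow up along a path of finite length. This is the mechanism of Hadamard's global inversion theorem \cite{Hadamard}. An energy estimate reduces (B) to (J), after reversing time if necessary.
\end{enumerate}

\subsection{Ma\~n\'e's critical value and rigidity of tori}

Ma\~n\'e's critical value of the universal cover is
\begin{equation}\label{eq:c}
	c=\inf_{d\theta=\tsig}\ \sup_{x\in\tM}H(x,-\theta_x),
\end{equation}
with $c=+\infty$ if $\tsig$ is not exact. For $\sigma=0$ this is the usual value $c_u$ \cite{CIPP1}.

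Ma\~n\'e asked whether every level below the strict critical value has conjugate points. This is false \cite{PP}, but the question remains for $k<c_u$. Contreras \cite{Contreras} records it in this form and answers it for almost every such $k$. We show that each of (C), (J) and (B) implies $k\geqslant c$, with no exceptional energies (Theorem \ref{thm:critical}).

Bialy \cite{Bialy} conjectured that a magnetic flow without conjugate points on $\T^n$ has a flat metric and zero field, and he proved this for conformally flat metrics. The case $\sigma=0$ is the theorem of Burago and Ivanov \cite{BI}. We prove the conjecture for arbitrary metrics, at any single speed at which (J) or (B) holds (Theorem \ref{thm:torus}).

These two applications are partial answers. We do not know whether either conclusion follows from the absence of conjugate points alone.

\begin{ex}
On $\R^2$ let $g=dx^2+e^{x^2}dy^2$ and $\sigma=xe^{x^2/2}\,dx\wedge dy$. The Gaussian curvature is $-(1+x^2)$ and the field has strength $x$. So \eqref{eq:sec} gives $\sec^\Omega(v,w)=-1\pm dx(w)\leqslant0$, and Theorem \ref{thm:CH} applies although the field is unbounded. The rectangle $[0,R]\times[0,\ell]$ has flux $\ell(e^{R^2/2}-1)$ and perimeter $\ell(e^{R^2/2}+1)+2R$. By Stokes' theorem $c\geqslant\frac12$, so by Theorem \ref{thm:critical} this level is exactly critical.
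\end{ex}

Section 2 contains the proofs of Theorems \ref{thm:CH} and \ref{thm:Tonelli}, and Section 3 the two applications. Appendix A states the standard facts that we use. Appendix B contains the estimate that reduces (B) to (J).

\section{The exponential map and the Cartan--Hadamard theorem}

In this section we work on $\tM$. It suffices to show there that each $\exp_x$ is a $C^1$-diffeomorphism, because the exponential maps of $M$ are obtained by composing with the projection $\tM\to M$.

\subsection{The differential of the exponential map}

We use polar coordinates $(t,v)$ on $T_x\tM\setminus\{0\}$.

\begin{Lem}\label{lem:dexp}
The map $\exp_x$ is of class $C^1$, it is smooth away from $0$, and its differential at $0$ is the identity. Let $T>0$, $v\in S_x\tM$, $\tau\in\R$ and $w\in v^\perp$. Then
\begin{equation}\label{eq:dexp}
	d_{(T,v)}\exp_x(\tau,w)=\Big(\tau+\int_0^T\la J,\kappa(\dot\gamma_v)\ra\,dt\Big)\dot\gamma_v(T)+J(T),
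\end{equation}
where $J$ is the radial field obtained by varying $v$ in the direction $w$. In particular, $\exp_x$ is a local diffeomorphism if nonzero radial fields have no zeros for $t>0$.
\end{Lem}

\begin{proof}
In a chart, $\gamma_v(t)=x+tv+t^2\rho(t,v)$ with $\rho$ smooth. As a function of $tv$, the last term has differential $O(t)$. This gives the first assertion.

Let $Y=J+f\dot\gamma_v$ be the variation field, so that $Y(0)=0$. All curves of the variation have unit speed, so $\la DY/dt,\dot\gamma_v\ra=0$. Therefore $f'=\la Y,\kappa\ra=\la J,\kappa\ra$, which gives \eqref{eq:dexp}. Finally, $J(t)=tw+O(t^2)$, so $J$ is nonzero when $w\neq0$.
\end{proof}

\begin{Rem}\label{rem:reverse}
By Lemma \ref{lem:dexp}, all the maps $\exp_x$ are $C^1$-diffeomorphisms if and only if
\[
	S\tM\times(0,\infty)\ni(v,t)\mapsto(\gamma_v(0),\gamma_v(t))
\]
is a diffeomorphism onto the complement of the diagonal in $\tM\times\tM$. This property is unchanged when all orbits are traversed backwards. The backward orbits are the orbits of the \emph{reversed system} $(H(x,-p),-\sigma)$.
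\end{Rem}

\begin{Lem}\label{lem:convexJ}
Assume {\rm (H1)} and {\rm (C)}. Then nonzero radial fields have no zeros for $t>0$, and $\int_0^T|J|\,dt\leqslant\frac T2|J(T)|$.
\end{Lem}

\begin{proof}
By Proposition \ref{pro:AMT}, $(|J|^2/2)''\geqslant|\widetilde DJ|^2$. Where $J\neq0$ we have $|\widetilde DJ|^2\geqslant(|J|')^2$, and so $|J|''\geqslant0$. Thus $|J|$ is convex. It vanishes at $0$ and is positive for small $t>0$, and both assertions follow.
\end{proof}

\subsection{Convexity of distance spheres}

Assume (H1) and (C). Adding the inequalities $\sec^\Omega(\pm v,w)\leqslant0$ gives $K\leqslant0$; compare \cite{RTW}. Hence $(\tM,g)$ is a Hadamard manifold, and for each $o\in\tM$ the function $r=d(o,\cdot)$ is smooth away from $o$.

\begin{Pro}\label{pro:spheres}
Assume {\rm (H1)} and {\rm (C)}. Let $\gamma$ be an orbit in $\tM$ with $\gamma(0)\neq o$ and $(r\circ\gamma)'(0)=0$. Then $(r\circ\gamma)''(0)>0$.
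\end{Pro}

\begin{proof}
\textbf{Step I: A function along a ray.} Let $\zeta:[0,\infty)\to\tM$ be the Riemannian geodesic of unit speed from $o$ through $\gamma(0)$, and put $\nu=\dot\zeta$. We identify the spaces $\nu(t)^\perp$ by parallel transport. The restriction $U(t)$ of $\operatorname{Hess}r$ to $\nu(t)^\perp$ is symmetric and solves the Riccati equation
\[
	U'+U^2+R(\cdot,\nu)\nu=0 .
\]
Put $B(t)=-\Omega\nu(t)$, which lies in $\nu^\perp$. For $v\in\nu^\perp$, skew-symmetry gives
\begin{equation}\label{eq:B}
	\la B,v\ra=\la\Omega v,\nu\ra,\qquad\la B',v\ra=\la(\nabla_\nu\Omega)v,\nu\ra .
\end{equation}
For unit vectors $v\in\nu^\perp$ define
\[
	\psi(t,v)=\la U(t)v,v\ra+\la B(t),v\ra,\qquad m(t)=\min_{|v|=1}\psi(t,v).
\]
By \eqref{eq:magnetic}, $(r\circ\gamma)''(0)=\psi(r(\gamma(0)),\dot\gamma(0))$. So it suffices to show that $m>0$ on $(0,\infty)$.

\medskip

\noindent\textbf{Step II: The curvature inequality.} Write $\beta=\la B,v\ra$. By \eqref{eq:sec} and \eqref{eq:B}, the inequality $\sec^\Omega(v,\nu)\leqslant0$ reads
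\[
	K(v,\nu)-\la B',v\ra+\tfrac34\beta^2+\tfrac14|B|^2\leqslant0 .
\]
Together with the Riccati equation, this gives
\begin{equation}\label{eq:dpsi}
	\partial_t\psi=-|Uv|^2-K(v,\nu)+\la B',v\ra\geqslant-|Uv|^2+\tfrac34\beta^2+\tfrac14|B|^2 .
\end{equation}

\medskip

\noindent\textbf{Step III: Cancellation at a minimum.} Let $v$ minimize $\psi(t,\cdot)$. Then $2Uv+B=\mu v$ for some $\mu\in\R$. (This is automatic if $n=2$.) Taking the product with $v$ gives $\mu=2m-\beta$. Thus
\[
	Uv=mv-\tfrac12(B+\beta v),\qquad|Uv|^2=m^2-2m\beta+\tfrac34\beta^2+\tfrac14|B|^2 ,
\]
and \eqref{eq:dpsi} becomes $\partial_t\psi(t,v)\geqslant-m^2+2m\beta$.

The function $m$ is locally Lipschitz. Where it is differentiable, $m'(t)=\partial_t\psi(t,v)$ for every minimizing $v$. Therefore
\begin{equation}\label{eq:dm}
	m'\geqslant-\big(|m|+2|B|\big)\,|m|\qquad\text{a.e. on }(0,\infty).
\end{equation}
Since $U(t)=t^{-1}\mathrm{Id}+O(t)$ as $t\to0$, we have $m(t)>0$ for small $t$. By \eqref{eq:dm}, $\log m$ is bounded below near any first zero of $m$, which is absurd. So $m$ has no zero.
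\end{proof}

\subsection{Path lifting}

\begin{Pro}\label{pro:lifting}
Assume {\rm (H1)} or {\rm (H1')}, together with {\rm (J)}. Then each $\exp_x:T_x\tM\to\tM$ is a $C^1$-diffeomorphism, and every orbit in $\tM$ satisfies
\begin{equation}\label{eq:length}
	d(\gamma(0),\gamma(T))\geqslant G(T):=\int_0^T\frac{dt}{\sqrt{1+b^2\Lambda(t)^2}} .
\end{equation}
\end{Pro}

\begin{proof}
By (J), a radial field with $J(T)=0$ vanishes on $[0,T]$. So $\exp_x$ is a local diffeomorphism by Lemma \ref{lem:dexp}.

Let $u$ be the vector in \eqref{eq:dexp}. Its component orthogonal to $\dot\gamma_v(T)$ is $J(T)$, so
\[
	|\tau|\leqslant|\la u,\dot\gamma_v(T)\ra|+b\Lambda(T)|J(T)|\leqslant\sqrt{1+b^2\Lambda(T)^2}\;|u| .
\]
Thus the function $\xi\mapsto G(|\xi|)$ on $T_x\tM$ is $1$-Lipschitz for the length metric of $\exp_x^*g$.

By (J), $G(T)\to\infty$ as $T\to\infty$. Hence a set that is bounded in this length metric is relatively compact, and the metric is complete. By Proposition \ref{pro:cover}, $\exp_x$ is a covering map. Since $\tM$ is simply connected, it is a diffeomorphism. It is then an isometry for the length metric, and \eqref{eq:length} follows from the Lipschitz bound.
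\end{proof}

\begin{Rem}
This proof uses only the second order equation of the orbits. In that generality, the absence of conjugate points is not enough. Give $\R^2\setminus\{0\}$ the complete metric $|x|^{-2}|dx|^2$. Straight lines have geodesic curvature at most $1$ and no conjugate points, but none of them leads from $x$ to $-x$.
\end{Rem}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
Fix $x\in\tM$. By Lemmas \ref{lem:dexp} and \ref{lem:convexJ}, $\exp_x$ is a local diffeomorphism. We show that it is proper. For $v\in S_x\tM$ put $r_v(t)=d(x,\gamma_v(t))$.

We have $r_v'(t)\to1$ as $t\to0^+$. At a first zero of $r_v'$ we would have $r_v>0$ and $r_v''\leqslant0$, contrary to Proposition \ref{pro:spheres}. So $r_v$ is strictly increasing.

Suppose that $r_v$ has a finite limit $R>0$. Choose $t_j\to\infty$ such that $\dot\gamma_v(t_j)$ converges to some $v'\in S\tM$. Then $d(x,\gamma_{v'}(t))=R$ for all $t$, which again contradicts Proposition \ref{pro:spheres}. Hence $r_v(t)\to\infty$.

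Given $R$, the open sets $\{v:r_v(T)>R\}$ increase with $T$ and cover the compact sphere $S_x\tM$. So one of them is the whole sphere, and $\exp_x$ is proper. By Proposition \ref{pro:cover} it is a covering of $\tM$, and thus a diffeomorphism. This proves the first assertion and (a).

By Proposition \ref{pro:spheres}, the distance from a fixed point has no local maximum along an orbit. This gives (b).

If $b<\infty$, then Lemma \ref{lem:convexJ} gives (J) with $\Lambda(T)=T/2$. In this case $G(T)=\frac2b\operatorname{arsinh}\frac{bT}2$, and (c) follows from \eqref{eq:length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tonelli}]
Under (J), apply Proposition \ref{pro:lifting}. Under (B) there are two cases.

\medskip

\noindent\textbf{Case I}: The inequality in (B) holds for $s\leqslant t$. By Proposition \ref{pro:BA}, (J) holds with $\Lambda(T)=C'T$ for some constant $C'$.

\medskip

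\noindent\textbf{Case II}: The inequality holds for $s\geqslant t$. Then the reversed system falls under Case I, and we conclude by Remark \ref{rem:reverse}.
\end{proof}

\section{Applications to Ma\~n\'e's critical value and to tori}

\subsection{Minimizing orbits and the critical value}

Under the assumptions of Theorem \ref{thm:CH} or \ref{thm:Tonelli}, $\tM$ is diffeomorphic to $\R^n$. So $\tsig$ has a primitive $\theta$. For a Lipschitz curve $\xi$ in $\tM$, define the action
\[
	A(\xi)=\int\big(h(\xi,\dot\xi)+\theta(\dot\xi)\big)\,dt,\qquad h(x,v)=\max\{p(v):H(x,p)\leqslant k\}.
\]
For a unit vector $v$, the maximum is attained at the covector $p(v)$ of Section 1.2. Under (H1), $h(x,v)=|v|$. A change of primitive alters $A$ only by boundary terms.

For closed $M$ and $\sigma=0$, the fact that unique connecting orbits force $k\geqslant c$ goes back to \cite{CIPP2}. We give a direct proof, which also produces a smooth strict subsolution.

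\begin{The}\label{thm:critical}
Under the assumptions of Theorem \ref{thm:CH} or Theorem \ref{thm:Tonelli}, the following hold.
\begin{enumerate}[\rm (a)]
	\item Every orbit segment in $\tM$ minimizes $A$ among the Lipschitz curves with the same endpoints, and every closed Lipschitz curve in $\tM$ has nonnegative action.
	\item There is a smooth primitive $\theta_0$ of $\tsig$ with $H(y,-\theta_0(y))<k$ for all $y\in\tM$. In particular, $k\geqslant c$.
\end{enumerate}
\end{The}

\begin{proof}
\textbf{Step I: The wave front from a point.} Fix $x\in\tM$ and define
\[
	F:S_x\tM\times[0,\infty)\to T^*\tM,\qquad F(v,t)=p(\dot\gamma_v(t)).
\]
The vector field $X$ spans the kernel of $\omega|_\Sigma$, so any reparametrization of the flow preserves $\omega|_\Sigma$. Also $\omega$ vanishes on the fibres of $\pi$. Hence $F^*\omega=0$.

It follows that the $1$-form $F^*(\lambda+\pi^*\theta)$ is closed. Its restriction to $\{t=0\}$ is zero, so it is the differential of the function $(v,t)\mapsto A(\gamma_v|_{[0,t]})$. Through the diffeomorphism $\exp_x$, this function defines $u_x:\tM\to\R$. It is continuous, smooth away from $x$, and satisfies
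\begin{equation}\label{eq:ux}
	u_x(x)=0,\qquad du_x=\alpha_x+\theta,\qquad H(y,\alpha_x(y))=k\quad(y\neq x).
\end{equation}
Here $\alpha_x(y)$ is the momentum at $y$ of the orbit from $x$ to $y$. In particular, $u_x$ is locally Lipschitz.

Let $\xi$ be a Lipschitz curve from $x$ to $y$. Then
\[
	(u_x\circ\xi)'\leqslant h(\xi,\dot\xi)+\theta(\dot\xi)\qquad\text{a.e.}
\]
Where $\xi\neq x$, this follows from \eqref{eq:ux}. On the set where $\xi=x$, both sides vanish almost everywhere. Thus $A(\xi)\geqslant u_x(y)$, which proves (a).

\medskip

\noindent\textbf{Step II: Averaging over the source.} Let $\chi$ be a smooth probability density on $\tM$ with compact support, and put
\[
	\alpha(y)=\int_{\tM}\alpha_x(y)\chi(x)\,dx .
\]
By \eqref{eq:ux}, $\alpha+\theta$ is the distributional differential of $\int u_x\chi(x)\,dx$. So $d\alpha=-\tsig$ in the sense of distributions.

By Remark \ref{rem:reverse} we may substitute $x=\gamma_v(-t)$ with $v\in S_y\tM$. This gives
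\begin{equation}\label{eq:alpha}
	\alpha(y)=\int_{S_y\tM}\int_0^\infty p(v)\,\chi(\gamma_v(-t))\,\mathcal J(v,t)\,dt\,dv,
\end{equation}
where the Jacobian $\mathcal J$ is smooth on $S\tM\times[0,\infty)$. The map $(y,tv)\mapsto(y,\gamma_v(-t))$ is a continuous bijection from $T\tM$ to $\tM\times\tM$, hence a homeomorphism by invariance of domain. So the range of $t$ in \eqref{eq:alpha} is bounded, locally uniformly in $y$, and $\alpha$ is smooth.

Finally, \eqref{eq:alpha} expresses $\alpha(y)$ as the barycentre of a probability measure without atoms on $\{H(y,\cdot)=k\}$. By strict convexity, $H(y,\alpha(y))<k$. We take $\theta_0=-\alpha$.
\end{proof}

Under (H1), part (b) says that $|\theta_0|<1$ everywhere. Stokes' theorem then gives the following.

\begin{Cor}\label{cor:flux}
Assume {\rm (H1)} and one of {\rm (C)}, {\rm (J)}, {\rm (B)}. Then the flux of $\tsig$ through any compact oriented surface in $\tM$ is at most the length of its boundary.
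\end{Cor}

\subsection{Magnetic flows on tori}

The next proof adapts the ellipsoid argument of Burago and Ivanov \cite{BI}. In our situation the relevant convex set is not symmetric, and it is not known in advance to have interior points.

\begin{The}\label{thm:torus}
Let $g$ be a Riemannian metric and $\sigma$ a closed $2$-form on $\T^n=\R^n/\Z^n$. If the magnetic flow at unit speed satisfies {\rm (J)} or {\rm (B)}, then $\sigma=0$ and $g$ is flat.
\end{The}

\begin{proof}
\textbf{Step I: The asymptotic action.} The flux of $\tsig$ through a coordinate square of integer side $N$ is $N^2$ times a period of $\sigma$. By Corollary \ref{cor:flux} it is $O(N)$. So all periods vanish, and we may choose the primitive $\theta$ to be $\Z^n$-periodic.

Let $S(x,y)$ be the least action of a curve from $x$ to $y$ in $\R^n$. By Theorem \ref{thm:critical}(a), $S$ is finite and $S(x,x)=0$. It is $\Z^n$-invariant and satisfies the triangle inequality. Hence $-S(y,x)\leqslant S(x,y)\leqslant C|x-y|$ for some $C$, and $S$ is Lipschitz.

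The function $a\mapsto S(0,a)$ is subadditive on $\Z^n$. By Fekete's lemma and the Lipschitz bound, the limit
\[
	f(R)=\lim_{T\to\infty}S(0,TR)/T
\]
exists for every $R\in\R^n$. It is convex and positively homogeneous, and $f(a)\leqslant S(0,a)$ for $a\in\Z^n$. So $f$ is the support function of a nonempty compact convex set $\mathcal K\subset(\R^n)^*$.

For $P\in\mathcal K$ put
\[
	w_P(y)=\inf_{a\in\Z^n}\{S(a,y)+P\cdot a\}.
\]
This is finite, because $S(a,y)\geqslant S(0,-a)-S(y,0)\geqslant-P\cdot a-S(y,0)$. Moreover $w_P(y)-P\cdot y$ is periodic, and $w_P(y')-w_P(y)\leqslant S(y,y')$. Thus $w_P$ is Lipschitz and
\begin{equation}\label{eq:sub}
	|dw_P-\theta|\leqslant1\qquad\text{a.e.}
\end{equation}

\medskip

\noindent\textbf{Step II: The ellipsoid.} Subtracting a constant form from $\theta$ translates $\mathcal K$. So we may assume that the ellipsoid of least volume containing $\mathcal K$, within the affine hull $W$ of $\mathcal K$, is centred at $0$. Give $W$ the inner product for which this ellipsoid is the unit ball, and let $\ell=\dim W$. Proposition \ref{pro:John} provides $P_i\in\mathcal K$ and $\lambda_i>0$ with
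\begin{equation}\label{eq:John}
	\sum_i\lambda_iP_i=0,\qquad\sum_i\lambda_iP_i\otimes P_i=\mathrm{Id}_W,\qquad\sum_i\lambda_i=\ell .
\end{equation}
If $\ell=0$, the sums are empty.

For $R\in\R^n$, let $R^\sharp\in W$ represent the linear function $P\mapsto P\cdot R$ on $W$. Then
\begin{equation}\label{eq:sharp}
	f(R)\leqslant|R^\sharp|,\qquad R^\sharp=\sum_i\lambda_i(P_i\cdot R)P_i,\qquad|R^\sharp|^2=\sum_i\lambda_i(P_i\cdot R)^2 .
\end{equation}
Write $w_i=w_{P_i}$ and $\eta_i=dw_i-\theta$.

\medskip

\noindent\textbf{Step III: Time averages.} The magnetic flow preserves the Liouville probability measure $\mu$ on $S\T^n$. We regard $1$-forms as functions on $S\T^n$ and denote Birkhoff averages by a bar. Recall that averaging is the orthogonal projection of $L^2(\mu)$ onto the invariant functions.

For almost every $v$, the rotation vector $R(v)=\lim_{T\to\infty}(\gamma_v(T)-\gamma_v(0))/T$ of the lifted orbit exists. Since orbits minimize the action,
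\[
	1+\bar\theta(v)=f(R(v))\qquad\text{a.e.}
\]
Also $\int\bar\theta\,d\mu=\int\theta\,d\mu=0$, because $\theta$ is odd in $v$.

By Fubini's theorem, almost every orbit spends zero time in the set where $w_i$ is not differentiable. Hence $\bar\eta_i=P_i\cdot R-\bar\theta$ almost everywhere. By \eqref{eq:John} and \eqref{eq:sharp},
\[
	\sum_i\lambda_i\bar\eta_i^{\,2}=|R^\sharp|^2+\ell\,\bar\theta^{\,2}.
\]
By \eqref{eq:sub}, $\int\eta_i^2\,d\mu\leqslant1/n$. Altogether,
\[
	1\leqslant\Big(\int|R^\sharp|\,d\mu\Big)^2\leqslant\int|R^\sharp|^2\,d\mu\leqslant\sum_i\lambda_i\int\bar\eta_i^{\,2}\,d\mu\leqslant\sum_i\lambda_i\int\eta_i^2\,d\mu\leqslant\frac\ell n\leqslant1 .
\]
So equality holds throughout. This gives $\ell=n$ and, almost everywhere,
\begin{equation}\label{eq:equality}
	|R^\sharp|=1,\qquad\bar\theta=0,\qquad\eta_i=\bar\eta_i=P_i\cdot R .
\end{equation}

\medskip

\noindent\textbf{Step IV: Flatness.} Define $\Psi=\sum_i\lambda_iw_iP_i:\R^n\to W$. Since $\sum_i\lambda_iP_i=0$, \eqref{eq:sharp} and \eqref{eq:equality} give
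\[
	d\Psi(v)=\sum_i\lambda_i\eta_i(v)P_i=R(v)^\sharp\qquad\text{for a.e. }v .
\]
Thus $d\Psi$ is a linear isometry at almost every point, and $\Psi$ is $1$-Lipschitz for the distance of $g$.

Since $R$ is invariant under the flow, $\Psi(\gamma_v(t))=\Psi(\gamma_v(0))+tR(v)^\sharp$ for almost every $v$. By continuity,
\[
	t=|\Psi(\gamma_v(t))-\Psi(\gamma_v(0))|\leqslant d(\gamma_v(0),\gamma_v(t))\leqslant t
\]
for all $v$ and all $t\geqslant0$. So every magnetic geodesic is a Riemannian geodesic, and $\Omega=0$. Any two points are joined by such a geodesic, so $\Psi$ preserves distances. Its target is a Euclidean space of dimension $n$, and therefore $g$ is flat.
\end{proof}

\appendix

\section{Some facts from geometry}

\subsection{The magnetic Jacobi equation}

\begin{Pro}[{\cite[Proposition 3.1]{AMT}}]\label{pro:AMT}
Assume {\rm (H1)}. Along each orbit $\gamma$ there are a metric covariant derivative $\widetilde D$ on $\dot\gamma^\perp$ and an endomorphism $\mathcal M$ of $\dot\gamma^\perp$ with the following properties. For unit vectors $w\perp\dot\gamma$ one has $\la\mathcal Mw,w\ra=\sec^\Omega(\dot\gamma,w)$, and every reduced Jacobi field satisfies $\widetilde D^2J+\mathcal MJ=0$.
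\end{Pro}

\subsection{Covering maps}

\begin{Pro}\label{pro:cover}
Let $F:N\to M$ be a local $C^1$-diffeomorphism between connected manifolds, and let $g$ be a smooth Riemannian metric on $M$. If $F$ is proper, or if the length metric of $F^*g$ is complete, then $F$ is a covering map.
\end{Pro}

The first case is elementary. The second is a special case of \cite[Proposition I.3.28]{BH}.

\subsection{Ellipsoids}

\begin{Pro}[John \cite{John}]\label{pro:John}
Let $\mathcal K$ be a convex body in a Euclidean space $W$, and suppose that the unit ball is the ellipsoid of least volume containing $\mathcal K$. Then there are finitely many unit vectors $P_i\in\mathcal K$ and numbers $\lambda_i>0$ such that $\sum\lambda_iP_i=0$ and $\sum\lambda_iP_i\otimes P_i=\mathrm{Id}_W$. Taking traces, $\sum\lambda_i=\dim W$.
\end{Pro}

\section{Bounded asymptote and radial fields}

\begin{Pro}\label{pro:BA}
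Assume {\rm (B)}, with the inequality valid for $s\leqslant t$. Then there is a constant $C'$ such that every radial field satisfies $|J(s)|\leqslant C'|J(T)|$ for $0\leqslant s\leqslant T$.
\end{Pro}

\begin{proof}
Neither the hypothesis nor the conclusion depends on the parametrization of the orbits. We use the Hamiltonian time.

\medskip

\noindent\textbf{Step I: The linearized flow.} Along an orbit, put $N=Q/V=TM/\R H_p$. Reduced Jacobi fields are sections of $N$. The form $\omega$ identifies $V$ with $N^*$, the space of covectors that annihilate $H_p$.

The Hessian $H_{pp}$ induces a positive symmetric map $\mathcal B:N^*\to N$. We give $N$ and $N^*$ the dual Euclidean norms for which $\la\eta,\mathcal B\eta\ra=|\eta|^2=|\mathcal B\eta|^2$. By compactness they are uniformly equivalent to the norms induced by $g$.

Let $E$ be the invariant Lagrangian family in (B). It projects isomorphically onto $N$, so the flow on $E$ defines linear maps $\Phi(s,t):N_t\to N_s$. After enlarging $C$, we have $\|\Phi(s,t)\|\leqslant C$ for $s\leqslant t$.

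Let $\xi(t)\in Q$ solve the linearized flow, and let $J(t)\in N_t$ be its projection. Let $\eta(t)\in V=N^*$ be its component in the splitting $Q=E\oplus V$. The form $\omega$ is invariant and $E$ is Lagrangian, so for all $w\in N_T$
\begin{equation}\label{eq:eta}
	\la\eta(t),\Phi(t,T)w\ra=\la\eta(T),w\ra .
\end{equation}
We also have
\begin{equation}\label{eq:dJ}
	\frac d{dt}\big(\Phi(T,t)J(t)\big)=\Phi(T,t)\,\mathcal B\eta(t).
\end{equation}
Indeed, both sides vanish for solutions in $E$. To check \eqref{eq:dJ} at $t_0$, we may therefore assume that $\xi(t_0)=\eta(t_0)$ is vertical. Then $J(t_0)=0$, and the linearization of $\dot x=H_p$ gives $J'(t_0)=\mathcal B\eta(t_0)$.

\medskip

\noindent\textbf{Step II: The estimate.} Let $J(0)=0$ and $J(T)=w$, and put $\mathcal E=\int_0^T|\eta|^2\,dt$. We integrate \eqref{eq:dJ} over $[0,T]$ and pair the result with $\eta(T)$. By \eqref{eq:eta}, this gives $\la\eta(T),w\ra=\mathcal E$. Using \eqref{eq:eta} once more,
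\[
	\mathcal E=\la\eta(t),\Phi(t,T)w\ra\leqslant C|w|\,|\eta(t)|\qquad\text{for all }t\in[0,T].
\]
Squaring and integrating, we find $T\mathcal E\leqslant C^2|w|^2$. Finally, \eqref{eq:dJ} gives
\[
	J(s)=\Phi(s,T)w-\int_s^T\Phi(s,t)\,\mathcal B\eta(t)\,dt .
\]
Hence $|J(s)|\leqslant C|w|+C\sqrt{T\mathcal E}\leqslant(C+C^2)|w|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adachi97} T. Adachi, \emph{A comparison theorem on magnetic Jacobi fields}, Proc. Edinburgh Math. Soc. \textbf{40} (1997), 293--308.

\bibitem{Adachi12} T. Adachi, \emph{A theorem of Hadamard--Cartan type for K\"ahler magnetic fields}, J. Math. Soc. Japan \textbf{64} (2012), 969--984.

\bibitem{Assenza} V. Assenza, \emph{Magnetic curvature and existence of a closed magnetic geodesic on low energy levels}, Int. Math. Res. Not. (2024); arXiv:2309.03159.

\bibitem{AMT} V. Assenza, J. Marshall Reber and I. Terek, \emph{Magnetic flatness and E. Hopf's theorem for magnetic systems}, Comm. Math. Phys. (2025); arXiv:2404.17726.

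\bibitem{Bialy} M. Bialy, \emph{Rigidity for periodic magnetic fields}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1619--1626.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{BI} D. Burago and S. Ivanov, \emph{Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. \textbf{4} (1994), 259--269.

\bibitem{BP} K. Burns and G. P. Paternain, \emph{Anosov magnetic flows, critical values and topological entropy}, Nonlinearity \textbf{15} (2002), 281--314.

\bibitem{Contreras} G. Contreras, \emph{The Palais--Smale condition on contact type energy levels for convex Lagrangian systems}, Calc. Var. Partial Differential Equations \textbf{27} (2006), 321--395.

\bibitem{CI} G. Contreras and R. Iturriaga, \emph{Convex Hamiltonians without conjugate points}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 901--952.

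\bibitem{CIPP1} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, \emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. \textbf{8} (1998), 788--809.

\bibitem{CIPP2} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, \emph{The Palais--Smale condition and Ma\~n\'e's critical values}, Ann. Henri Poincar\'e \textbf{1} (2000), 655--684.

\bibitem{Esch} J.-H. Eschenburg, \emph{Horospheres and the stable part of the geodesic flow}, Math. Z. \textbf{153} (1977), 237--251.

\bibitem{Hadamard} J. Hadamard, \emph{Sur les transformations ponctuelles}, Bull. Soc. Math. France \textbf{34} (1906), 71--84.

\bibitem{HW} B. Hasselblatt and J. Wang, \emph{Surfaces with nonpositive magnetic curvature}, arXiv:2608.13534.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R. Courant, Interscience, New York, 1948, 187--204.

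\bibitem{PP} G. P. Paternain and M. Paternain, \emph{Critical values of autonomous Lagrangian systems}, Comment. Math. Helv. \textbf{72} (1997), 481--499.

\bibitem{RTW} S. Rankin, I. Terek and D. Weed, \emph{The curvature of left-invariant magnetic systems}, arXiv:2607.09107.

\end{thebibliography}

\end{document}
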